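\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\Pw}{\mathcal{P}}

\begin{document}

\title[Convergence in measure and convergence through filters]{Convergence in measure and almost everywhere convergence through filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

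\keywords{Measure-converging filter; rapid filter; medial limit; selective ultrafilter; outer measure; Miller model}

\subjclass[2020]{Primary 03E35, 28A20; Secondary 03E17, 54A20, 60A10}

\begin{abstract}
A filter $\F$ on $\N$ is measure-converging if every sequence of measurable functions that converges in measure also converges almost everywhere through $\F$. Rapid filters have this property, and so do the filters associated with medial limits. D. H. Fremlin asked whether it is consistent that no measure-converging filter exists. We prove that there is none in the Miller model, so their existence is independent of the usual axioms of set theory. In fact, in that model no monotone rule recovers limits in measure from almost every sequence of values. The counterexamples come from random selectors of partitions of $\N$ into finite sets whose sizes grow very slowly.
\end{abstract}

\maketitle

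\section{Introduction}

By a classical theorem of F. Riesz, a sequence of measurable functions that converges in measure has a subsequence that converges almost everywhere. The subsequence depends on the functions and on the measure. One may therefore ask for a single rule, fixed in advance, that computes the limit at almost every point $\omega$ from the numbers $f_0(\omega),f_1(\omega),\ldots$ alone. This problem goes back to G. Simons \cite{simons}. J. \v{S}t\v{e}p\'an \cite{stepan} obtained such a rule under the Continuum Hypothesis, and D. Blackwell \cite{blackwell} showed that it cannot be a Borel function.

Two natural rules are due to G. Mokobodzki: the limit through a \emph{rapid filter} \cite{moko} and the \emph{medial limit} \cite{meyer}. Both exist under the Continuum Hypothesis, but neither can be constructed in ZFC. A. Miller \cite{millerQ} proved that there are no rapid filters in Laver's model, and P. Larson \cite{larson} proved that there are no medial limits under the Filter Dichotomy.

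D. H. Fremlin \cite[\S 538]{fremlin} studied a notion that covers both constructions. Given a sequence $\{E_n\}$ of measurable sets in a probability space $(\Omega,\Sigma,\mu)$, let us call
$$T(\omega)=\{n\in\N:\omega\in E_n\}$$
the \emph{trace} of the point $\omega\in\Omega$. A filter $\F$ on $\N$ is \emph{measure-converging} if, for every probability space and every such sequence with $\mu(E_n)\to1$, almost every trace belongs to $\F$. This is the same as saying that convergence in measure always implies almost everywhere convergence through $\F$. The theorems of Miller and Larson exclude two particular sources of these filters, and leave the following question, which is Problem 538Z in \cite{fremlin}.

\begin{question}\label{q:fremlin}
Is it consistent with ZFC that there are no measure-converging filters?
\end{question}

As far as we know, this has remained open. Our methods use very little of the structure of a filter, so we consider a more general problem. We say that a family $\Sf\subseteq\Pw(\N)$ \emph{identifies limits} if, for every probability space and every sequence $\{E_n\}$ of measurable sets,
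\begin{enumerate}[(I)]
\item if $\mu(E_n)\to1$, then $T(\omega)\in\Sf$ for almost every $\omega$;
\item if $\mu(E_n)\to0$, then $T(\omega)\notin\Sf$ for almost every $\omega$.
\end{enumerate}
The family is \emph{monotone} if it contains all supersets of its members.

\begin{question}\label{q:monotone}
Is it consistent with ZFC that no monotone family identifies limits?
\end{question}

We answer both questions affirmatively (Theorem \ref{theo:main} and its corollaries). The model is the one obtained by iterating Miller's rational perfect set forcing. No definability or measurability is assumed of the filter or of the family.

Our problem has a parallel in the work of A. Avil\'es, G. Mart\'inez-Cervantes and A. Rueda Zoca \cite{amr} on $L$-orthogonal sequences in Banach spaces. They also ask whether something that can be achieved by passing to subsequences can be achieved by one ultrafilter. They show that selective ultrafilters do it, by a theorem of Mathias. For the negative side, they defeat every ultrafilter in a suitable model by choosing a partition of $\N$ into finite blocks and considering the coordinate functions on the compact space of sets that meet each block at most once \cite[Section 7]{amr}.

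We use those coordinate functions as well, now with a product measure, but we choose the partition in the opposite way. In \cite{amr} the blocks are so large that the ultrafilter contains no selector. Here their sizes tend to infinity so slowly that the selectors in the ultrafilter form a set of outer measure one. The main point is to produce such a partition, and we do it by splicing independent selectors with blocks of constant size.

Section \ref{sect:examples} contains the basic examples. In Section \ref{sect:positive} we record two positive results, one for selective ultrafilters and one for fewer than $\mathfrak d$ sequences. Both sections are included for context and rest on standard arguments. Section \ref{sect:selectors} deals with the outer measure of sets of selectors. In Section \ref{sect:small} we construct the partition for an ultrafilter with a small base. Section \ref{sect:groupwise} recalls an argument of Blass and Laflamme that reduces monotone families to such ultrafilters. All of this takes place in ZFC. Forcing appears only in Section \ref{sect:model}, through known properties of the Miller model.

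Let us fix some notation. We write $\N=\{0,1,2,\ldots\}$, and $[a,b)$ denotes an interval of integers. The relation $A\subseteq^*B$ means that $A\setminus B$ is finite. Filters are proper and contain the cofinite sets, so ultrafilters are nonprincipal. A \emph{base} of a filter $\F$ is a subfamily $\B\subseteq\F$ such that every member of $\F$ contains a member of $\B$. If $f:\N\to\N$ is finite-to-one and $\U$ is an ultrafilter, then $f(\U)=\{C\subseteq\N:f^{-1}[C]\in\U\}$ is again an ultrafilter. A set is \emph{null} if it is contained in a measurable set of measure zero, so \emph{non-null} means of positive outer measure.

\section{Examples of measure-converging filters}\label{sect:examples}

We first check that the notions in the introduction agree for filters.

\begin{proposition}\label{prop:equiv}
For a filter $\F$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\F$ is measure-converging.
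\item $\F$ identifies limits.
\item Whenever $f_n\to f$ in measure on a probability space, we have $\lim_\F f_n(\omega)=f(\omega)$ for almost every $\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (1) is condition (I). It implies (II) by passing to complements, since a filter cannot contain a set together with its complement. To deduce (3) from (1), apply (I) to the sets $E_n=\{|f_n-f|\leq 2^{-j}\}$ for each $j\in\N$. To deduce (1) from (3), take characteristic functions.
\end{proof}

The filter of cofinite sets is not measure-converging, as independent sets with $\mu(E_n)=1-\frac1{n+1}$ show. The next two examples are the classical ones, cf. \cite[\S 538]{fremlin}.

\begin{example}\label{ex:rapid}
A filter $\F$ is \emph{rapid} if for every $h:\N\to\N$ it contains a set $\{n_0<n_1<\cdots\}$ with $n_k\geq h(k)$ for all $k$. If $\mu(E_n)\to1$, such a filter contains a set $A$ with $\sum_{n\in A}\mu(\Omega\setminus E_n)<\infty$. By the Borel--Cantelli lemma, $A\subseteq^*T(\omega)$ for almost every $\omega$. Hence rapid filters are measure-converging.
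\end{example}

\begin{example}\label{ex:medial}
A \emph{medial limit} is a positive linear functional $m$ on $\ell_\infty$ that extends the ordinary limit and has the following property. For every uniformly bounded sequence $\{f_n\}$ of measurable functions on a complete probability space, the function $\omega\mapsto m((f_n(\omega))_n)$ is measurable, and its integral is $m((\int f_n\,d\mu)_n)$. If $\mu(E_n)\to1$, this gives $\int m(\chi_{T(\omega)})\,d\mu=1$. Hence the filter $\{A:m(\chi_A)=1\}$ is measure-converging.
\end{example}

\section{Selective ultrafilters and fewer than $\mathfrak d$ sequences}\label{sect:positive}

An ultrafilter $\U$ is \emph{selective} if, for every partition of $\N$ into sets that are not in $\U$, some member of $\U$ meets each piece at most once. These ultrafilters exist under the Continuum Hypothesis. An ideal on $\N$ is \emph{dense} if every infinite set has an infinite subset in the ideal. Mathias \cite[Theorem 2.12]{mathias} proved that a selective ultrafilter meets every dense analytic ideal. The following is a well known special case of Example \ref{ex:rapid}. We derive it by the method of \cite[Section 5]{amr}.

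\begin{proposition}\label{prop:selective}
Selective ultrafilters are measure-converging.
\end{proposition}

\begin{proof}
Let $\U$ be selective and suppose that $\mu(E_n)\to1$. The family of all $A\subseteq\N$ with $\sum_{n\in A}\mu(\Omega\setminus E_n)<\infty$ is either $\Pw(\N)$ or a dense $F_\sigma$ ideal. In both cases it contains some $A\in\U$. Almost every trace contains all but finitely many elements of $A$, so it belongs to $\U$.
\end{proof}

The \emph{dominating number} $\mathfrak d$ is the least cardinality of a family $H\subseteq\N^\N$ such that every $g\in\N^\N$ is eventually dominated by a member of $H$. It is uncountable, and we will use it in the following form: given fewer than $\mathfrak d$ functions, there is a strictly increasing $g$ such that, for each of the given functions $h$, we have $g(k)>h(k)$ for infinitely many $k$.

\begin{proposition}\label{prop:few}
Let $\kappa<\mathfrak d$. For each $\alpha<\kappa$, let $\{E^\alpha_n\}$ be a sequence of measurable sets in a probability space $(\Omega_\alpha,\Sigma_\alpha,\mu_\alpha)$ with $\lim_n\mu_\alpha(E_n^\alpha)=1$. Then there is a filter that contains almost every trace of each of these sequences.
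\end{proposition}

\begin{proof}
Choose $h_\alpha$ so that $\mu_\alpha(E^\alpha_n)\geq1-2^{-k}$ whenever $n\geq h_\alpha(k)$. Take a strictly increasing $g$ that exceeds infinitely often each maximum of finitely many functions $h_\alpha$. Any finitely many of the sets $A_\alpha=\{g(k):g(k)>h_\alpha(k)\}$ have infinite intersection, so all of them belong to one filter. Since $\sum_{n\in A_\alpha}\mu_\alpha(\Omega_\alpha\setminus E_n^\alpha)<\infty$, the Borel--Cantelli lemma finishes the proof.
\end{proof}

Thus no single sequence defeats all filters. The counterexample has to be adapted to the filter.

\section{Random selectors}\label{sect:selectors}

Let $\A=\{A_m:m\in\N\}$ be a partition of $\N$ into nonempty finite sets. A \emph{selector} of $\A$ is a set that meets each $A_m$ in exactly one point. We identify the set $K_\A$ of all selectors with the compact space $\prod_mA_m$, and we equip it with the product $\lambda_\A$ of the uniform probabilities. For $n\in A_m$,
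\begin{equation}\label{eq:marginal}
\lambda_\A\{R\in K_\A:n\in R\}=\frac1{|A_m|}.
\end{equation}
We call $\A$ \emph{admissible} if each $|A_m|$ is a power of $2$ and $|A_m|\to\infty$. In that case the numbers in \eqref{eq:marginal} tend to $0$ as $n\to\infty$. Moreover, $K_\A$ is then a copy of the Cantor space $\{0,1\}^\N$ with its usual measure.

The first lemma is the zero-one law for outer measure.

\begin{lemma}\label{lemma:zeroone}
For every partition $\A$ into nonempty finite sets and every ultrafilter $\U$, the set $\U\cap K_\A$ has outer measure $0$ or $1$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the countable group of permutations of $\N$ that move only finitely many points and leave each $A_m$ invariant. It acts on $K_\A$ by measure-preserving homeomorphisms, and $\U\cap K_\A$ is invariant under this action. Take a Borel set $H\supseteq\U\cap K_\A$ of least possible measure. Then $\bigcap_{\gamma\in\Gamma}\gamma H$ is also such a set, and it is invariant under changes of finitely many coordinates. By Kolmogorov's zero-one law, its measure is $0$ or $1$.
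\end{proof}

For $k\in\N$, let $\D_k$ be the partition of $\N$ into the intervals $[m2^k,(m+1)2^k)$, $m\in\N$. We write $K_k=K_{\D_k}$, and we consider
$$K=\prod_{k\in\N}K_k$$
with the product measure. A point of $K$ is a sequence $\xi=(\xi_k)$ in which $\xi_k$ is a selector of $\D_k$. Given an ultrafilter $\U$, put
$$Y(\U)=\{\xi\in K:\xi_k\in\U\text{ for every }k\in\N\}.$$
The next lemma is a variant of Sierpi\'nski's argument that ultrafilters are not measurable.

\begin{lemma}\label{lemma:Y}
For every ultrafilter $\U$, the set $Y(\U)$ has outer measure one in $K$.
\end{lemma}

\begin{proof}
Fix $k$, and let $\tau$ be the permutation of $\N$ that shifts each interval of $\D_k$ cyclically by one place. It induces a measure-preserving homeomorphism of $K_k$. For every $R\in K_k$, the sets $\tau^j[R]$ with $0\leq j<2^k$ form a partition of $\N$, so one of them belongs to $\U$. Thus finitely many translates of $\U\cap K_k$ cover $K_k$, and $\U\cap K_k$ is not null. By Lemma \ref{lemma:zeroone}, it has outer measure one.

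It is now enough to prove that $Y(\U)$ meets every closed set $C\subseteq K$ of positive measure. We choose $\xi_k\in\U\cap K_k$ by induction, in such a way that the section of $C$ determined by $(\xi_0,\ldots,\xi_k)$ has positive measure in $\prod_{j>k}K_j$. Suppose that $\xi_0,\ldots,\xi_{k-1}$ have been chosen. By Fubini's theorem, the points $\xi_k\in K_k$ that give a section of positive measure form a Borel set of positive measure. By the previous paragraph, this set meets $\U$, so the induction goes on. All these sections are nonempty and $C$ is closed. Hence $(\xi_k)\in C\cap Y(\U)$.
\end{proof}

\section{Ultrafilters with a base of size less than $\mathfrak d$}\label{sect:small}

The partitions $\D_k$ are not admissible, because their blocks have constant size. We obtain admissible partitions by using $\D_0$ for a while, then $\D_1$, and so on. If each change is made late enough, a prescribed small set of points of $Y(\U)$ yields selectors that still belong to $\U$.

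\begin{theorem}\label{theo:small}
Let $\U$ be an ultrafilter with a base of cardinality less than $\mathfrak d$. Suppose that $Y(\U)$ has a non-null subset of cardinality less than $\mathfrak d$. Then there is an admissible partition $\A$ such that $\U\cap K_\A$ has outer measure one.
\end{theorem}

\begin{proof}
Let $\B$ be the base and let $Z\subseteq Y(\U)$ be the non-null subset. For $B\in\B$ and $\xi\in Z$, define
$$h_{B,\xi}(k)=\min\,(B\cap\xi_0\cap\cdots\cap\xi_k).$$
This makes sense because the intersection belongs to $\U$. There are fewer than $\mathfrak d$ such functions, so some $g\in\N^\N$ exceeds each of them at some point. Choose integers
$$0=\ell_0<\ell_1<\ell_2<\cdots$$
such that $\ell_k$ is a multiple of $2^k$ and $\ell_{k+1}\geq g(k)$ for every $k$.

Both $\ell_k$ and $\ell_{k+1}$ are multiples of $2^k$, so $[\ell_k,\ell_{k+1})$ is the union of finitely many intervals of $\D_k$. Let $\A$ consist of all these intervals, for all $k$. This is an admissible partition. Define $\Phi:K\to K_\A$ by
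$$\Phi(\xi)=\bigcup_{k\in\N}\bigl(\xi_k\cap[\ell_k,\ell_{k+1})\bigr).$$
Regard $K$ as the product of all the intervals of all the partitions $\D_k$. Then $\Phi$ is the projection onto those factors that make up $\A$. In particular, $\Phi$ is continuous and carries the measure of $K$ to $\lambda_\A$.

\smallskip
Claim. $\Phi(\xi)\in\U$ for every $\xi\in Z$.

\textit{Proof of the Claim.} Take $B\in\B$. There is $k$ such that the number $n=h_{B,\xi}(k)$ satisfies $n<g(k)\leq\ell_{k+1}$. So $n\in[\ell_j,\ell_{j+1})$ for some $j\leq k$. By the definition of $h_{B,\xi}$, we have $n\in B\cap\xi_j$, and therefore $n\in B\cap\Phi(\xi)$. We have shown that $\Phi(\xi)$ meets every member of $\B$. Its complement is thus not in $\U$, which proves the Claim.
\smallskip

If $\U\cap K_\A$ were contained in a Borel set $G$ of measure zero, the Claim would give $Z\subseteq\Phi^{-1}[G]$, and $Z$ would be null. So $\U\cap K_\A$ is not null, and Lemma \ref{lemma:zeroone} shows that it has outer measure one.
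\end{proof}

By \eqref{eq:marginal}, an ultrafilter as in Theorem \ref{theo:small} does not identify limits. The sets $E_n=\{R\in K_\A:n\in R\}$ have measures tending to $0$, and the trace of $R$ is $R$ itself.

\section{From monotone families to ultrafilters}\label{sect:groupwise}

We recall two more cardinals, for which we refer to \cite{blass}. The \emph{ultrafilter number} $\mathfrak u$ is the least cardinality of a base of an ultrafilter. A family $\G$ of infinite subsets of $\N$ is \emph{groupwise dense} if it satisfies two conditions:
\begin{itemize}
\item if $D\in\G$ and $D'\subseteq^*D$ is infinite, then $D'\in\G$;
\item for every partition of $\N$ into finite intervals, some union of infinitely many of the intervals belongs to $\G$.
\end{itemize}
The cardinal $\mathfrak g$ is the least number of groupwise dense families with empty intersection.

We say that $\Sf\subseteq\Pw(\N)$ is \emph{closed under almost supersets} if $S\in\Sf$ and $S\subseteq^*S'$ imply $S'\in\Sf$. The following lemma is the argument by which Blass and Laflamme derived the Filter Dichotomy from $\mathfrak u<\mathfrak g$, see \cite{bl} and \cite[Section 9]{blass}. We give the proof in the form that we need.

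\begin{lemma}\label{lemma:groupwise}
Let $\U$ be an ultrafilter with a base of cardinality less than $\mathfrak g$, and let $\Sf$ be closed under almost supersets. Suppose that, for every partition of $\N$ into finite intervals, some member of $\Sf$ is disjoint from infinitely many of the intervals. Then there is a finite-to-one $f:\N\to\N$ such that $f^{-1}[C]\in\Sf$ for every $C\in f(\U)$.
\end{lemma}

\begin{proof}
Let $\B$ be the base. By a \emph{step} of an infinite set $D$ we mean an interval $[a,b)$, where $a<b$ are consecutive elements of $D$. For $B\in\B$, let $\G_B$ be the family of infinite sets $D$ for which there is $S\in\Sf$ with the following property: with finitely many exceptions, every step of $D$ that meets $S$ also meets $B$.

We check that $\G_B$ is groupwise dense. Suppose that $D\in\G_B$ and that $D'\subseteq^*D$ is infinite. All but finitely many steps of $D'$ are unions of non-exceptional steps of $D$, so the same $S$ shows that $D'\in\G_B$.

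Now consider a partition of $\N$ into finite intervals. After merging consecutive intervals, we may assume that each of them meets $B$. Choose $S\in\Sf$ that is disjoint from infinitely many of them, and let $D$ be the union of those that are disjoint from $S$. Let $[a,b)$ be a step of $D$. If $b=a+1$, the step does not meet $S$. Otherwise it contains the whole interval of the partition to which $a+1$ belongs, so it meets $B$. Hence $D\in\G_B$.

Since $|\B|<\mathfrak g$, there is $D\in\bigcap_{B\in\B}\G_B$. Define $f(n)=|D\cap[0,n+1)|$. The nonempty fibres of $f$ are the steps of $D$ and possibly an initial interval, so $f$ is finite-to-one. Given $C\in f(\U)$, take $B\in\B$ with $B\subseteq f^{-1}[C]$, and take $S\in\Sf$ witnessing that $D\in\G_B$. Then
$$S\subseteq^*f^{-1}[f[B]]\subseteq f^{-1}[C],$$
so $f^{-1}[C]\in\Sf$.
\end{proof}

\section{A model without measure-converging filters}\label{sect:model}

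Let $V$ be a model of ZFC and the Continuum Hypothesis. The \emph{Miller model} $V_{\omega_2}$ is the extension of $V$ by the countable support iteration of length $\omega_2$ of Miller's rational perfect set forcing \cite{millerPT}. We write $V_\delta$ for the intermediate extension given by the first $\delta$ steps. We use the following known properties.

\begin{fact}\label{fact:miller}\mbox{}
\begin{enumerate}[(1)]
\item In $V_{\omega_2}$ we have $\mathfrak u=\aleph_1$ and $\mathfrak g=\mathfrak d=\mathfrak c=\aleph_2$.
\item The iteration is proper and has the $\aleph_2$-chain condition. Every family of $\aleph_1$ subsets of $\N$ in $V_{\omega_2}$ belongs to $V_\delta$ for some $\delta<\omega_2$. Each such $V_\delta$ satisfies the Continuum Hypothesis, and $V_{\omega_2}$ is an extension of $V_\delta$ by a countable support iteration of Miller forcing.
\item Countable support iterations of Miller forcing preserve positive outer measure: a subset of $\{0,1\}^\N$ that belongs to the ground model and is non-null there remains non-null in the extension.
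\end{enumerate}
\end{fact}

For (1) see \cite{blassPT} and \cite[Section 11.9]{blass}. Item (2) collects standard properties of countable support iterations of proper forcings of size $\mathfrak c$, see \cite{bj}. Item (3) is \cite[Theorem 7.3.47]{bj} together with the iteration theorems in \cite[Chapter 6]{bj}. This preservation method originates in \cite{js}.

\begin{lemma}\label{lemma:miller}
In the Miller model, let $\U$ be an ultrafilter with a base of cardinality $\aleph_1$. Then $Y(\U)$ has a non-null subset of cardinality $\aleph_1$.
\end{lemma}

\begin{proof}
By Fact \ref{fact:miller}(2), the base $\B$ belongs to $V_\delta$ for some $\delta<\omega_2$. A set is in $\U$ if and only if it contains a member of $\B$. Therefore $\U_\delta=\U\cap V_\delta$ belongs to $V_\delta$, and it is an ultrafilter there.

Let $Z$ be the set $Y(\U_\delta)$ as computed in $V_\delta$. Then $Z\subseteq Y(\U)$, and $|Z|\leq\aleph_1$ because the Continuum Hypothesis holds in $V_\delta$. Lemma \ref{lemma:Y}, applied in $V_\delta$, shows that $Z$ is non-null in $V_\delta$. The space $K$ is a countable product of uniform probability spaces whose sizes are powers of $2$. Writing each coordinate in binary identifies it with $\{0,1\}^\N$, in the same way in both models. By Fact \ref{fact:miller}(2) and (3), the set $Z$ is still non-null in $V_{\omega_2}$. In particular it is uncountable.
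\end{proof}

We can now prove the main result.

\begin{theorem}\label{theo:main}
The following holds in the Miller model. For every family $\Sf\subseteq\Pw(\N)$ that is closed under almost supersets, there are a finite-to-one function $f:\N\to\N$ and an admissible partition $\A$ for which one of these alternatives holds:
\begin{enumerate}[(a)]
\item $\N\setminus f^{-1}[R]\notin\Sf$ for every $R\in K_\A$;
\item the set $\{R\in K_\A:f^{-1}[R]\in\Sf\}$ has outer measure one.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that there is a partition $\{I_j:j\in\N\}$ of $\N$ into finite intervals such that every member of $\Sf$ meets all but finitely many $I_j$. Put $f(n)=j$ for $n\in I_j$, and let $\A$ be any admissible partition. Every $R\in K_\A$ is infinite, and $\N\setminus f^{-1}[R]$ is disjoint from $I_j$ for each $j\in R$. So (a) holds.

Suppose now that there is no such partition. By Fact \ref{fact:miller}(1), there is an ultrafilter $\U$ with a base $\B$ of cardinality $\aleph_1<\mathfrak g$. Lemma \ref{lemma:groupwise} provides a finite-to-one $f$ such that
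\begin{equation}\label{eq:inclusion}
f^{-1}[C]\in\Sf\quad\text{for every }C\in f(\U).
\end{equation}
The sets $f[B]$ with $B\in\B$ form a base of $f(\U)$. No ultrafilter has a countable base, so this base has cardinality $\aleph_1<\mathfrak d$. By Lemma \ref{lemma:miller}, the set $Y(f(\U))$ has a non-null subset of cardinality $\aleph_1$. We can therefore apply Theorem \ref{theo:small} to $f(\U)$. It gives an admissible partition $\A$ such that $f(\U)\cap K_\A$ has outer measure one. Together with \eqref{eq:inclusion}, this proves (b).
\end{proof}

Given $f$ and $\A$ as in the theorem, consider the clopen sets
\begin{equation}\label{eq:sets}
E_n=\{R\in K_\A:f(n)\in R\}.
\end{equation}
The trace of a point $R\in K_\A$ is $f^{-1}[R]$. Since $f(n)\to\infty$ and $\A$ is admissible, \eqref{eq:marginal} shows that $\lambda_\A(E_n)\to0$.

\begin{corollary}\label{cor:monotone}
In the Miller model, no monotone family identifies limits.
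\end{corollary}

\begin{proof}
Suppose that $\Sf$ is monotone and identifies limits. Put
$$\Sf'=\{A\subseteq\N:A\setminus[0,m)\in\Sf\text{ for every }m\in\N\}.$$
Then $\Sf'\subseteq\Sf$, so $\Sf'$ satisfies (II). It also satisfies (I), because for each $m$ we can apply (I) for $\Sf$ to the sequence in which the first $m$ sets have been replaced by the empty set. Moreover, $\Sf'$ is closed under almost supersets, since $\Sf$ is monotone.

Apply Theorem \ref{theo:main} to $\Sf'$ and consider the sets \eqref{eq:sets}. Alternative (b) contradicts (II) for the sequence $\{E_n\}$. Alternative (a) contradicts (I) for the sequence $\{K_\A\setminus E_n\}$.
\end{proof}

For filters, the failure is as strong as possible, and it occurs for continuous functions on the Cantor space.

\begin{corollary}\label{cor:filters}
In the Miller model, for every filter $\F$ there is a sequence of continuous functions $u_n:\{0,1\}^\N\to\{0,1\}$ such that $u_n\to0$ in measure, while the set
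$$\{x\in\{0,1\}^\N:\textstyle\lim_\F u_n(x)=0\}$$
has inner measure zero. Consequently, the existence of a measure-converging filter is independent of ZFC.
\end{corollary}

\begin{proof}
Apply Theorem \ref{theo:main} to $\F$, identify $K_\A$ with $\{0,1\}^\N$, and let $u_n$ be the characteristic function of the set $E_n$ in \eqref{eq:sets}. We have $\lim_\F u_n(R)=0$ exactly when $\N\setminus f^{-1}[R]\in\F$. In case (a) this never happens. In case (b) it fails on a set of outer measure one.

By Proposition \ref{prop:equiv}, there is no measure-converging filter in the Miller model. By Proposition \ref{prop:selective}, there is one under the Continuum Hypothesis.
\end{proof}

Corollary \ref{cor:monotone} applies to every order-preserving method of summation. Indeed, suppose that $\Lambda:\{0,1\}^\N\to\R$ is nondecreasing, and that $\Lambda((u_n(\omega))_n)=c$ almost everywhere whenever the $\{0,1\}$-valued functions $u_n$ converge in measure to a constant $c$. Then $\{A:\Lambda(\chi_A)>1/2\}$ is a monotone family that identifies limits. So there is no such $\Lambda$ in the Miller model. In view of Examples \ref{ex:rapid} and \ref{ex:medial}, the known absence of rapid filters and of medial limits in that model is a special case. Proposition \ref{prop:few} and Corollary \ref{cor:filters} also show that, in that model, $\mathfrak d$ is exactly the least number of sequences that no single filter can handle.

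We close with what our argument does not decide. Monotonicity is essential in Lemma \ref{lemma:groupwise}, and we do not know whether ZFC proves that some family, not necessarily monotone, identifies limits. Also, the preservation of outer measure was used only in Lemma \ref{lemma:miller}, and we do not know whether the conclusion of Corollary \ref{cor:filters} follows from $\mathfrak u<\mathfrak g$ alone. Finally, the hypothesis in \cite{amr} is the absence of $Q$-points, which holds in Laver's model as well \cite{millerQ}. Ultrafilters have no bases of size less than $\mathfrak d$ in that model, so Theorem \ref{theo:small} gives no information there. Is there a measure-converging filter in Laver's model?

\end{document}
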